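# A short proof that local automorphisms of simple Lie algebras are automorphisms up to sign

Claude

*Autonomous unpublished manuscript*

**Abstract.** Costantini proved that the local automorphisms of a finite-dimensional simple Lie algebra over an algebraically closed field of characteristic zero are exactly its automorphisms and anti-automorphisms. We give a short proof from textbook facts, uniform in the type and the rank. The main point is that a local automorphism preserves the double bracket $[x,[x,y]]$, which can be read off from the root decomposition.

## 1. Introduction

Throughout, $\mathfrak g$ is a finite-dimensional simple Lie algebra over an algebraically closed field $K$ of characteristic $0$. A linear map $\varphi:\mathfrak g\to\mathfrak g$ is a *local automorphism* if for every $x\in\mathfrak g$ there is $\sigma_x\in\operatorname{Aut}\mathfrak g$ with $\varphi x=\sigma_x x$. An *anti-automorphism* is a linear bijection with $\varphi[x,y]=[\varphi y,\varphi x]$. Equivalently, $-\varphi$ is an automorphism.

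**Theorem 1** (Costantini [C]). *A linear map $\varphi:\mathfrak g\to\mathfrak g$ is a local automorphism if and only if it is an automorphism or an anti-automorphism.*

### Known proofs

The case $\mathfrak{sl}_n$ is due to Ayupov and Kudaybergenov [AK].

For the "only if" direction, Costantini uses the Draisma–Kraft–Kuttler theorem on nilpotent subspaces of maximal dimension and Tits' theorem on isomorphisms of buildings. A computation in a Chevalley basis follows, and rank one is handled by a separate citation.

The shortest earlier route that I know comes from invariant theory. Answering a question of Raïs [R], Schwarz [S, Proposition 2.1] showed over $\mathbb C$ that an invertible linear map fixing all invariant polynomials on $\mathfrak g$ is an automorphism up to sign. His argument adapts to local automorphisms. It shows that the map normalizes $\operatorname{ad}\mathfrak g$ and then applies Schur's lemma. The first step contains the difficulty and rests on a theorem of Dixmier [D]: every polynomial vector field annihilating the invariants has the form $x\mapsto[a(x),x]$ with $a$ polynomial.

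The "if" direction amounts to saying that every $x$ is sent to $-x$ by some automorphism. Costantini proves this with Bala–Carter theory and the tables of distinguished parabolic subgroups. It also follows from a result of Lusztig [L, Proposition 2.6(d)], proved in all characteristics using Springer representations and a reduction due to Serre. Han and Sun [HS, Theorem 1.4] prove an analogue for real groups.

### What is new

The contribution is the proof. For the "only if" direction we establish directly that

$$\varphi[x,[x,y]]=[\varphi x,[\varphi x,\varphi y]]\qquad(x,y\in\mathfrak g).\tag{1}$$

This identity is insensitive to the sign of $\varphi$. It therefore suffices to follow the planes $\mathfrak g_\alpha\oplus\mathfrak g_{-\alpha}$, and no signs or structure constants need to be compared. The proof of (1), in Steps 1 and 2 of §3, replaces the theorems of Draisma–Kraft–Kuttler and Tits in the first route, and Dixmier's theorem in the second.

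For the "if" direction, a classical argument with a single $\mathfrak{sl}_2$-triple replaces Bala–Carter theory and Springer theory.

Sections 3 and 4 contain the whole proof of Theorem 1. Section 5 is optional. It proves the "only if" direction under a weaker hypothesis and without algebraic groups.

Several ideas are borrowed.

- The concluding use of Schur's lemma is as in [S].
- The polarization in Step 3 is the one that recovers a curvature tensor from its Jacobi operators.
- The open-orbit argument in §4 is the one in the Malcev–Kostant conjugacy theorem for $\mathfrak{sl}_2$-triples (see [CM, §3.4]).

Maps preserving commutativity and maps preserving triple brackets are classified in [WC] and [WY], respectively. Orbit equivalences of polar representations are related to tangent spaces and Lie triple products in [LT]. We use none of these results.

## 2. Standard facts

Let $\kappa$ be the Killing form, and let $\perp$ denote orthogonality for $\kappa$. Write $C(x)$ for the centralizer of $x$ in $\mathfrak g$. Since $\kappa$ is invariant and nondegenerate,

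$$C(x)=[\mathfrak g,x]^\perp .$$

We use the following textbook facts.

**(A) Roots** [H1, §§8, 14.3, 15, 16 and the appendix to §23]. The semisimple elements are Zariski dense in $\mathfrak g$. Commuting semisimple elements lie in a common Cartan subalgebra, and all Cartan subalgebras have the same dimension. For a Cartan subalgebra $\mathfrak h$ with root system $\Phi$,

$$\mathfrak g=\mathfrak h\oplus\mathfrak h^\perp,\qquad \mathfrak h^\perp=\bigoplus_{\alpha\in\Phi}\mathfrak g_\alpha,\qquad \dim\mathfrak g_\alpha=1 .$$

The roots span $\mathfrak h^*$, and the roots proportional to $\alpha$ are $\pm\alpha$. We have $\mathfrak h=C(x)$ for any $x\in\mathfrak h$ on which no root vanishes. Some automorphism of $\mathfrak g$, the Chevalley involution, acts on $\mathfrak h$ as $-1$.

**(B) Tangent spaces of orbits** [H1, §5.3], [H2, §§8.3, 13.2]. Let $Z$ be the subgroup of $\operatorname{Aut}\mathfrak g$ fixing finitely many given elements, possibly none. Let $\mathfrak z$ be their common centralizer in $\mathfrak g$. Then $Z$ has Lie algebra $\operatorname{ad}\mathfrak z$. Each orbit $Zv$ is smooth and locally closed, with tangent space $[\mathfrak z,v]$ at $v$.

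**(C) $\mathfrak{sl}_2$-triples** [B, Ch. VII §1, Ch. VIII §11], [H1, §7.2]. Let $x=s+e$ be a Jordan decomposition with nilpotent part $e\ne0$. Then $C(s)$ is reductive, and $e$ lies in its semisimple part. The Jacobson–Morozov theorem gives $h,f\in C(s)$ with

$$[h,e]=2e,\qquad [h,f]=-2f,\qquad [e,f]=h .$$

On any finite-dimensional module for this $\mathfrak{sl}_2$, the element $h$ acts semisimply and $e,f$ act nilpotently. Moreover, $e$ and $f$ map the $0$-eigenspace of $h$ onto its eigenspaces for $2$ and $-2$, respectively.

## 3. A local automorphism is an automorphism up to sign

Let $\varphi$ be a local automorphism. The operators $\operatorname{ad}\varphi x$ and $\operatorname{ad}x$ are similar, so

$$\det(T-\operatorname{ad}\varphi x)=\det(T-\operatorname{ad}x)\qquad(x\in\mathfrak g).\tag{2}$$

In particular $\kappa(\varphi x,\varphi x)=\kappa(x,x)$. Thus $\varphi$ is an isometry of $\kappa$, and hence invertible.

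**Step 1. $\varphi$ maps commuting pairs to commuting pairs, and Cartan subalgebras onto Cartan subalgebras.**

By definition, $\varphi$ maps each orbit of $\operatorname{Aut}\mathfrak g$ into itself. Being linear, it is its own differential. By (B) it therefore maps $[\mathfrak g,x]$ into $[\mathfrak g,\varphi x]$, and onto it because the dimensions agree. Taking orthogonal complements gives

$$\varphi\,C(x)=C(\varphi x)=\sigma_x C(x).$$

Both assertions follow, since every Cartan subalgebra has the form $C(x)$.

**Step 2. $\varphi$ satisfies (1).**

Both sides of (1) are polynomial in $x$ and linear in $y$. By density we may assume that $x$ lies in a Cartan subalgebra $\mathfrak h$. For $y\in\mathfrak h$ both sides vanish, so we may assume that $y\in\mathfrak g_\alpha$ for some root $\alpha$.

Let $\Phi$ and $\Phi'$ be the root systems of $\mathfrak h$ and $\mathfrak h'=\varphi\mathfrak h$. By (2),

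$$\prod_{\gamma\in\Phi}\bigl(T-\gamma(h)\bigr)=\prod_{\beta\in\Phi'}\bigl(T-\beta(\varphi h)\bigr)$$

as polynomials in $(T,h)\in K\times\mathfrak h$. By unique factorization, there is $\beta\in\Phi'$ with $\alpha=\beta\circ\varphi$ on $\mathfrak h$.

The vector $y$ is orthogonal to $\mathfrak h$ and commutes with $\ker\alpha$. Hence $\varphi y$ is orthogonal to $\mathfrak h'$ and commutes with $\varphi(\ker\alpha)=\ker\beta$. So $\varphi y$ is a sum of root vectors for $\mathfrak h'$ whose roots vanish on $\ker\beta$. The only such roots are $\pm\beta$. Therefore

$$(\operatorname{ad}\varphi x)^2\varphi y=\beta(\varphi x)^2\,\varphi y=\alpha(x)^2\,\varphi y=\varphi\bigl((\operatorname{ad}x)^2y\bigr).$$

**Step 3. $\varphi$ preserves the triple bracket $[[x,y],z]$.**

Polarizing (1) in $x$ shows that $\varphi$ preserves the trilinear operation

$$S(x,y,z)=[x,[y,z]]+[y,[x,z]] .$$

The claim follows because the Jacobi identity gives

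$$S(y,z,x)-S(x,z,y)=[y,[z,x]]+[x,[y,z]]-2[z,[x,y]]=3\,[[x,y],z].$$

**Step 4. $\varphi$ or $-\varphi$ is an automorphism.**

Step 3 says that

$$\varphi\circ\operatorname{ad}[x,y]\circ\varphi^{-1}=\operatorname{ad}[\varphi x,\varphi y].$$

Since $\mathfrak g=[\mathfrak g,\mathfrak g]$, conjugation by $\varphi$ is an automorphism of the Lie algebra $\operatorname{ad}\mathfrak g\cong\mathfrak g$. Thus there is $\sigma\in\operatorname{Aut}\mathfrak g$ with

$$\varphi\,(\operatorname{ad}u)\,\varphi^{-1}=\operatorname{ad}(\sigma u)=\sigma\,(\operatorname{ad}u)\,\sigma^{-1}\qquad(u\in\mathfrak g).$$

So $\sigma^{-1}\varphi$ commutes with the adjoint representation, which is irreducible. By Schur's lemma, $\varphi=c\sigma$ for some $c\in K$. Both $\varphi$ and $\sigma$ are isometries, so $c=\pm1$. ∎

## 4. Anti-automorphisms are local automorphisms

Automorphisms are trivially local automorphisms. For anti-automorphisms it suffices to find, for each $x\in\mathfrak g$, an automorphism $\tau$ with $\tau x=-x$. Indeed, the anti-automorphism $-\sigma$ then agrees at $x$ with the automorphism $\sigma\tau$.

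Let $x=s+e$ be the Jordan decomposition. If $e=0$, take the Chevalley involution of a Cartan subalgebra containing $s$.

Otherwise choose $h,f\in C(s)$ as in (C). The elements $s$ and $h$ are semisimple and commute. By (A) there is $\omega\in\operatorname{Aut}\mathfrak g$ with $\omega s=-s$ and $\omega h=-h$. Put

$$V_j=\{v\in C(s):[h,v]=jv\}.$$

Then $\omega V_j=V_{-j}$, so $f$ and $\omega e$ both lie in $V_{-2}$. Applying (C) to the module $C(s)$ gives

$$[V_0,f]=V_{-2},\qquad [V_0,\omega e]=\omega[V_0,e]=\omega V_2=V_{-2}.$$

Let $Z$ be the group of automorphisms fixing $s$ and $h$. It preserves $V_{-2}$, and the common centralizer of $s$ and $h$ is $V_0$. By (B), the $Z$-orbits of $f$ and $\omega e$ are locally closed and of full dimension in $V_{-2}$, hence open in it. Two nonempty Zariski-open subsets of a vector space meet. So $z(\omega e)=f$ for some $z\in Z$.

Finally, the usual Weyl element

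$$n=\exp(\operatorname{ad}e)\exp(-\operatorname{ad}f)\exp(\operatorname{ad}e)$$

fixes $s$, and its three factors act successively by $f\mapsto f+h-e\mapsto -e\mapsto -e$. Hence

$$nz\omega(x)=n(-s+f)=-s-e=-x .$$

This completes the proof of Theorem 1. ∎

## 5. Complement: the characteristic polynomial suffices

In §3, only Step 1 used more about $\varphi$ than (2). It can be replaced by linear algebra. This gives the following statement, which includes Schwarz's result for simple $\mathfrak g$ without using Dixmier's theorem.

**Theorem 2.** *Every linear map $\varphi:\mathfrak g\to\mathfrak g$ satisfying (2) is an automorphism or an anti-automorphism.*

*Proof.* As before, $\varphi$ is an isometry. Steps 2–4 use only two consequences of Step 1. For every Cartan subalgebra $\mathfrak h$:

1. $\varphi\mathfrak h$ is a Cartan subalgebra;
2. $[\varphi(\ker\alpha),\varphi\mathfrak g_\alpha]=0$ for every root $\alpha$ of $\mathfrak h$.

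We derive both from (2). Choose $h\in\mathfrak h$ such that the numbers $\alpha(h)$, for $\alpha\in\Phi$, are nonzero and pairwise distinct.

*First assertion.* Let $s$ be the semisimple part of $\varphi h$. By (2), $\dim C(s)=\dim\mathfrak h$. Since $C(s)$ contains a Cartan subalgebra, it is one. Call it $\mathfrak h'$, and note that $\varphi h\in\mathfrak h'$. By (2) again, there is a bijection $\alpha\mapsto\alpha'$ onto the roots of $\mathfrak h'$ such that $\alpha'(\varphi h)=\alpha(h)$. Let $t_\alpha\in\mathfrak h$ and $t_{\alpha'}\in\mathfrak h'$ be the vectors dual to $\alpha$ and $\alpha'$ under $\kappa$.

Take a basis of $\mathfrak g$ consisting of root vectors and a basis of $\mathfrak h$. In this basis, $D=\operatorname{ad}h-\alpha(h)\,\mathrm{id}$ is diagonal with exactly one zero diagonal entry, at the position of $\mathfrak g_\alpha$. For $y\in\mathfrak g$ with $\mathfrak h$-component $y_0$, the corresponding diagonal entry of $\operatorname{ad}y$ is $\alpha(y_0)=\kappa(t_\alpha,y)$. Thus

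$$\det\bigl(\operatorname{ad}(h+\lambda y)-\alpha(h)\,\mathrm{id}\bigr)\equiv c\,\kappa(t_\alpha,y)\,\lambda \pmod{\lambda^2},$$

where $c\neq0$ is the product of the nonzero eigenvalues of $D$, with multiplicity.

The same computation applies to $\varphi h+\lambda\varphi y$ and $\alpha'$. By (2), it has the same left side and the same constant $c$. Hence

$$\kappa(t_{\alpha'},\varphi y)=\kappa(t_\alpha,y)=\kappa(\varphi t_\alpha,\varphi y)\qquad(y\in\mathfrak g),$$

so $\varphi t_\alpha=t_{\alpha'}$. The $t_\alpha$ span $\mathfrak h$ and the $t_{\alpha'}$ span $\mathfrak h'$. Therefore $\varphi\mathfrak h=\mathfrak h'$.

*Second assertion.* Let $k\in\ker\alpha$ and $y\in\mathfrak g_\alpha$. The Cartan subalgebra $\exp(\operatorname{ad}y)\mathfrak h$ contains both $k$ and $h-\alpha(h)y$. By the first assertion, applied to this subalgebra and to $\mathfrak h$, the element $\varphi k$ commutes with $\varphi h-\alpha(h)\varphi y$ and with $\varphi h$. Hence it commutes with $\varphi y$. ∎
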